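\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[The Muskat Problem with Monotone Data]{An Elementary Construction of Global Solutions to the Two-Dimensional Muskat Problem with Monotone Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Lei and Lin proved that the two-dimensional Muskat problem has a global weak solution for every bounded, monotone, Lipschitz initial interface. We give a short, self-contained proof of their theorem. The interface is replaced by a polygon whose vertices solve a globally Lipschitz system of ordinary differential equations. This system is in conservation form and satisfies an exact maximum principle for the slopes of the polygon. No local well-posedness theory, parabolic regularization or energy estimate is needed.
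\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Muskat,ST} concerns the interface between two incompressible fluids that fill a porous medium and do not mix. For fluids of equal viscosity in the plane, with the physical constants normalized, the velocity $v$, pressure $p$ and density $\rho$ obey
\[
v=-\nabla p-(0,\rho),\qquad \nabla\cdot v=0,\qquad \rho_t+v\cdot\nabla\rho=0 .
\]
Suppose that $\rho$ equals a constant $\rho^1$ above the graph of $f(\cdot,t)$ and a constant $\rho^2$ below it, and that there is no surface tension. In the stable regime $\rho^2>\rho^1$ we may rescale time so that $\rho^2-\rho^1=2\pi$. The motion is then described by the contour equation of C\'ordoba and Gancedo \cite{CG1}:
\begin{equation}\label{CE}
f_t(x,t)=PV\int_\rr\frac{\big(f_x(x,t)-f_x(x-\alpha,t)\big)\,\alpha}{\alpha^2+\big(f(x,t)-f(x-\alpha,t)\big)^2}\,d\alpha,
\qquad f(x,0)=f_0(x).
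\end{equation}

We first review the work nearest to ours; a wider account is in the introduction of \cite{AMW}. Equation \eqref{CE} is locally well posed in $H^k$ for $k\ge3$ \cite{CG1}, but the slope of a smooth solution can become infinite in finite time \cite{CCFGL}. Slopes smaller than $1$ satisfy a maximum principle \cite{CG2}. Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS} used this to construct global weak solutions when $\|f_0'\|_{L^\infty}<1$. Deng, Lei and Lin \cite{DLL} discovered that monotonicity can replace smallness. Cameron \cite{Cameron} unified the two cases, and obtained global classical solutions whenever $(\sup f_0')(\sup(-f_0'))<1$. A localized version of his condition gives local solutions \cite{XCCHN}.

As in \cite{DLL}, we consider Lipschitz initial data such that
\begin{equation}\label{ID}
-L\le f_0'\le0\ \text{ a.e.},\qquad \lim_{x\to-\infty}f_0(x)=a,\qquad \lim_{x\to+\infty}f_0(x)=b .
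\end{equation}
Here $a>b$ are real numbers and $L=\|f_0'\|_{L^\infty}$ is arbitrary. Increasing data are covered by the symmetry $f\mapsto-f$. We prove the following statement, which contains the main theorem of \cite{DLL}. The weak formulation is recalled in Section 2.

\begin{thm}\label{MAIN}
Let $f_0$ satisfy \eqref{ID}. Then \eqref{CE} has a global weak solution $f$, with
\[
f\in C([0,T]\times\rr)\cap L^\infty([0,T];W^{1,\infty}(\rr))\qquad\text{for every }T>0 .
\]
For every $t\ge0$ the function $f(\cdot,t)$ is nonincreasing. More precisely, $b\le f(\cdot,t)\le a$ and $-L\le f_x(\cdot,t)\le0$ a.e.
\end{thm}

For smooth solutions, the maximum principle behind this theorem is a short computation. The work in the existing proofs lies in producing solutions to which it applies. The argument of \cite{DLL} develops a local theory for data with different limits at $\pm\infty$, using a viscous approximation and $\dot H^3$ energy estimates. It then turns to the regularized equation of \cite{CCGS}, where an added fractional dissipation absorbs the terms of the wrong sign. The argument of \cite{Cameron} combines local existence in Sobolev spaces, the continuation criterion of \cite{CGSV}, and a modulus of continuity built by the method of \cite{KNV}. It yields regularity, which Theorem \ref{MAIN} does not assert.

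Our proof uses no smooth solutions. Equation \eqref{CE} is a conservation law whose flux at $x$ is the integral of the inclination angles of the chords of the graph that end at $(x,f(x))$. We replace the graph by a polygon. As the flux through an edge, we take the sum of the angles of the chords that span a string of edges beginning or ending with that edge. With this choice the maximum principle holds exactly. It reduces to the concavity of the function $r\mapsto\arctan\frac{s+pr}{m+r}$ for suitable constants $m,s,p$. Beyond calculus, we use only the Picard--Lindel\"of, Arzel\`a--Ascoli and dominated convergence theorems.

\begin{rem}
The arctangent form of the equation and the weak formulation come from \cite{CCGS}. The sign condition that drives the maximum principle is the one found in \cite{CG2,DLL,Cameron}; see Remark \ref{SIGN}. Obtaining weak solutions from conservative difference schemes is classical \cite{LW,CM}, also for nonlocal equations \cite{CJ}. Our contribution is the discrete flux \eqref{FLUX} and its maximum principle, Lemma \ref{MP}, which we have not seen elsewhere. No result from these papers is used in the proof. In particular, the auxiliary local well-posedness theorem of \cite{DLL} is neither needed nor reproved.
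\end{rem}

Section 2 treats the flux at large distances and defines weak solutions. Section 3 introduces the approximate system, and Section 4 proves its maximum principle. Consistency and compactness are shown in Section 5, and the limit is identified in Section 6.

\medskip
\textit{Notations.}\quad Let $\KK$ be the set of Lipschitz functions $g:\rr\to[b,a]$ with $-L\le g'\le0$ a.e. This set is closed under pointwise limits. We write
\[
\Delta_\alpha g(x)=\frac{g(x)-g(x-\alpha)}{\alpha},\qquad
\theta_g(x,x')=\arctan\frac{g(x')-g(x)}{x'-x}\quad(x<x').
\]
The letter $C$ denotes constants that depend only on $L$ and $a-b$.

\section{Preliminaries}

The integrand in \eqref{CE} equals $\pa_x\arctan\Delta_\alpha f$. For $g\in\KK$ and $R>0$, we therefore define the truncated flux
\begin{equation}\label{JR}
J_R[g](x)=\int_{-R}^R\arctan\Delta_\alpha g(x)\,d\alpha
=\int_0^R\big(\theta_g(x,x+\alpha)+\theta_g(x-\alpha,x)\big)\,d\alpha .
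\end{equation}
Note that $|J_R[g]|\le\pi R$. Long chords contribute little to the derivative of the flux.

\begin{lem}\label{TAIL}
If $g\in\KK$ and $1\le R\le S$, then $J_S[g]-J_R[g]$ is Lipschitz with constant at most $C/R$.
\end{lem}

\begin{proof}
Put $q=\Delta_\alpha g(x)$, so that $|q|\le(a-b)/|\alpha|$. By Fubini's theorem, the distributional derivative of $J_S[g]-J_R[g]$ is
\[
\int_{R<|\alpha|<S}\frac{g'(x)-g'(x-\alpha)}{\alpha(1+q^2)}\,d\alpha
=-g'(x)\int_{R<|\alpha|<S}\frac{q^2\,d\alpha}{\alpha(1+q^2)}
-\int_{R<|\alpha|<S}\frac{g'(x-\alpha)}{\alpha(1+q^2)}\,d\alpha ,
\]
where we used that $1/\alpha$ is odd. The first term on the right is bounded by $L(a-b)^2/R^2$. The second is bounded by $\|g'\|_{L^1}/R\le(a-b)/R$.
\end{proof}

Following \cite{CCGS,DLL}, we call a continuous function $f$ with $f(\cdot,t)\in\KK$ a \emph{global weak solution} of \eqref{CE} if, for all $\phi\in C_c^\infty(\rr\times[0,\infty))$,
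\begin{equation}\label{WS}
\iint f\phi_t\,dx\,dt+\int_\rr f_0(x)\phi(x,0)\,dx=\lim_{R\to\infty}\iint J_R[f]\,\phi_x\,dx\,dt .
\end{equation}
Here and below, double integrals are over $\rr\times[0,\infty)$, and $J_R$ acts at each fixed time.

\begin{rem}
In \cite{DLL} the right side of \eqref{WS} is written with $PV\int_\rr\arctan\Delta_\alpha f\,d\alpha$ inside the $x$-integral. This must be read as in \eqref{WS}, because $J_R[g](x)\sim-(a-b)\log R$ when $g$ has the limits in \eqref{ID}. The divergent part is constant in $x$, so it vanishes against $\phi_x$. Indeed, by Lemma \ref{TAIL}, $J_R[g]-J_R[g](0)$ converges locally uniformly in $x$, and uniformly in $g\in\KK$. Thus the limit in \eqref{WS} always exists, and it is the integral of this renormalized flux against $\phi_x$.
\end{rem}

\section{Approximate System on a Lattice}

Fix $h>0$ and an integer $N\ge2$. Consider a polygon with vertices $(jh,y_j)$, $j\in\zz$, and slopes $u_j=(y_{j+1}-y_j)/h$. For $i<j$, the chord from vertex $i$ to vertex $j$ has inclination
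\[
\theta_{i,j}(u)=\arctan\frac{u_i+\dots+u_{j-1}}{j-i}.
\]
We use this formula for any real sequence $u$. The flux through the edge from vertex $j$ to vertex $j+1$ is defined by
\begin{equation}\label{FLUX}
F_j=h\,(F_j^++F_j^-),\qquad F_j^+=\sum_{n=1}^N\theta_{j,j+n},\qquad F_j^-=\sum_{n=1}^N\theta_{j+1-n,j+1}.
\end{equation}
This is a Riemann sum for \eqref{JR} with $R=Nh$. Our approximate system is
\begin{equation}\label{AS}
\dot y_j=\frac{F_j(\bar u)-F_{j-1}(\bar u)}{h},\qquad y_j(0)=f_0(jh),\qquad j\in\zz,
\end{equation}
where $\bar u_j=\max\{-L,\min\{u_j,0\}\}$. The truncation is a standard device, and we will see in Section 4 that $\bar u=u$.

\begin{lem}\label{ODE}
System \eqref{AS} has a $C^1$ solution on $[0,\infty)$. For every $t$, it satisfies $y_j(t)\to a$ as $j\to-\infty$ and $y_j(t)\to b$ as $j\to+\infty$.
\end{lem}

\begin{proof}
Let $c_0$ be the Banach space of sequences that vanish at $\pm\infty$, with the supremum norm. For any two sequences $u,w$,
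\[
|F_j(\bar u)-F_j(\bar w)|\le2Nh\max_{|i-j|<N}|u_i-w_i|,\qquad F_j(0)=0 .
\]
If $y\in y(0)+c_0$, then $u\in c_0$. Hence the right side of \eqref{AS} is a globally Lipschitz map from $y(0)+c_0$ to $c_0$. The Picard--Lindel\"of theorem gives a global solution in $y(0)+c_0$.
\end{proof}

\section{Uniform \textit{a Priori} Estimates}

By \eqref{AS}, the slopes evolve according to
\begin{equation}\label{SLOPE}
h^2\dot u_j=F_{j+1}(\bar u)-2F_j(\bar u)+F_{j-1}(\bar u).
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{MP}
Let $u$ be a sequence whose entries are all nonpositive or all nonnegative. If $u_j$ is a largest entry, then
\[
F_{j+1}(u)-2F_j(u)+F_{j-1}(u)\le0 .
\]
If $u_j$ is a smallest entry, the reverse inequality holds.
\end{lem}

\begin{proof}
Since $F_j(-u)=-F_j(u)$, it suffices to treat a largest entry. By translation we may take $j=0$; put $p=u_0$. The reflection $u_i\mapsto u_{-i}$ turns $F_i^+$ into $F_{-i}^-$, so it suffices to prove the inequality for $F^+$. We have
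\[
F_1^+=\sum_{n=2}^{N+1}\theta_{1,n},\qquad F_0^+=\sum_{n=1}^{N}\theta_{0,n},\qquad F_{-1}^+=\sum_{n=0}^{N-1}\theta_{-1,n}.
\]
Grouping the chords by their right endpoints gives
\begin{equation}\label{GROUP}
\begin{split}
F_1^+-2F_0^++F_{-1}^+={}&\big(\theta_{-1,0}+\theta_{-1,1}-2\theta_{0,1}\big)+\big(\theta_{1,N}+\theta_{1,N+1}-2\theta_{0,N}\big)\\
&+\sum_{n=2}^{N-1}\big(\theta_{1,n}-2\theta_{0,n}+\theta_{-1,n}\big).
\end{split}
\end{equation}
We show that each bracket is nonpositive.

For the first bracket, note that no angle exceeds $\theta_{0,1}=\arctan p$.

For the second, the mean of $u_0,\dots,u_{N-1}$ does not increase when the largest entry $u_0$ is removed, nor when it is replaced by $u_N$. Thus $\theta_{1,N}\le\theta_{0,N}$ and $\theta_{1,N+1}\le\theta_{0,N}$.

For a bracket in the sum, put $m=n-1\ge1$ and $s=u_1+\dots+u_m$, and define
\[
\gamma(r)=\arctan\frac{s+pr}{m+r},\qquad r\ge0 .
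\]
Then $\theta_{1,n}=\gamma(0)$ and $\theta_{0,n}=\gamma(1)$. Also $\theta_{-1,n}\le\gamma(2)$, because $u_{-1}\le p$. Now
\begin{equation}\label{GAMMA}
\gamma'(r)=\frac{mp-s}{(m+r)^2+(s+pr)^2}.
\end{equation}
The numerator is a nonnegative constant, since $p$ is a largest entry. The denominator increases with $r$, since $sp\ge0$. Hence $\gamma$ is concave, and the bracket is at most $\gamma(0)-2\gamma(1)+\gamma(2)\le0$.
\end{proof}

\begin{rem}\label{SIGN}
The sign hypothesis was used only for the denominator in \eqref{GAMMA}. Its derivative is $2(m+r)(1+pq)$, where $q=(s+pr)/(m+r)$ is a weighted mean of entries of $u$. So the lemma remains true whenever $u_iu_l\ge-1$ for all $i,l$. The factor $1+pq$ is the one that appears in the continuous maximum principles of \cite{DLL,Cameron}.
\end{rem}

\begin{lem}\label{BOUND}
The solution of \eqref{AS} satisfies $-L\le u_j(t)\le0$ and $b\le y_j(t)\le a$ for all $j\in\zz$ and $t\ge0$. In particular, $\bar u=u$.
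\end{lem}

\begin{proof}
Fix $j$. At any time when $u_j\ge0$, the entry $\bar u_j=0$ is a largest entry of the nonpositive sequence $\bar u$. Then $\dot u_j\le0$, by \eqref{SLOPE} and Lemma \ref{MP}. Since $u_j(0)\le0$, the function $u_j$ never becomes positive. Likewise, when $u_j\le-L$, the entry $\bar u_j=-L$ is a smallest one and $\dot u_j\ge0$. Since $u_j(0)\ge-L$, it never falls below $-L$. Finally, $y_j(t)$ is nonincreasing in $j$, so it lies between its limits $b$ and $a$.
\end{proof}

\section{Convergence of the Approximate Solutions}

For each integer $k\ge2$, take $h=1/k$ and $N=k^2$, so that $Nh=k$. Let $f^k(\cdot,t)$ be the piecewise linear function with $f^k(jh,t)=y_j(t)$. Lemma \ref{BOUND} gives $f^k(\cdot,t)\in\KK$. Moreover, $|f^k(\cdot,0)-f_0|\le L/k$.

\begin{lem}\label{CONS}
We have $\pa_tf^k=\pa_xQ^k$, where $Q^k$ is continuous, is $C^1$ in $x$, and satisfies
\[
\big|Q^k-J_k[f^k]\big|\le\ep_k:=\frac{12L(1+2\log k)}{k}.
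\]
\end{lem}

\begin{proof}
Let $F(\cdot,t)$ be the piecewise linear function with $F(jh,t)=F_j(u(t))$, and set
\[
Q^k(x,t)=\frac1h\int_{x-h}^xF(z,t)\,dz .
\]
Interpolating \eqref{AS} gives $\pa_tf^k(x,t)=\big(F(x,t)-F(x-h,t)\big)/h=\pa_xQ^k(x,t)$.

Fix $t$ and write $g=f^k(\cdot,t)$. The value $Q^k(x,t)$ is a convex combination of the $F_j$ with $|jh-x|\le2h$. It therefore suffices to show that $|F_j-J_k[g](x)|\le\ep_k$ for such $j$.

Let $q$ and $\tilde q$ be the means of $g'$ over two intervals $I$ and $\tilde I$. Since $|g'-\tilde q|\le L$,
\begin{equation}\label{MEAN}
|I|\,|q-\tilde q|=\Big|\int_I(g'-\tilde q)-\int_{\tilde I}(g'-\tilde q)\Big|\le L\,|I\triangle\tilde I| .
\end{equation}
Let $1\le n\le N$ and $(n-1)h<\alpha\le nh$. We apply \eqref{MEAN} to the two pairs
\[
I=[jh,(j+n)h],\ \ \tilde I=[x,x+\alpha]\qquad\text{and}\qquad I=[(j+1-n)h,(j+1)h],\ \ \tilde I=[x-\alpha,x].
\]
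In each pair, $|I|=nh$ and corresponding endpoints differ by at most $3h$, so $|I\triangle\tilde I|\le6h$. As $\arctan$ is $1$-Lipschitz,
\[
\big|\theta_{j,j+n}-\theta_g(x,x+\alpha)\big|+\big|\theta_{j+1-n,j+1}-\theta_g(x-\alpha,x)\big|\le\frac{12L}{n}.
\]
We integrate in $\alpha$, sum over $n$, and compare \eqref{JR} with \eqref{FLUX}. The result is
\[
|F_j-J_k[g](x)|\le12Lh\sum_{n=1}^N\frac1n\le12Lh(1+\log N)=\ep_k. \qedhere
\]
\end{proof}

\begin{lem}\label{TIME}
If $|t-s|\le1$, then $|f^k(x,t)-f^k(x,s)|\le C|t-s|^{1/2}$ for all $x$ and $k$.
\end{lem}

\begin{proof}
Write $Q^k=(Q^k-J_k[f^k])+J_1[f^k]+(J_k[f^k]-J_1[f^k])$. The first two terms are bounded by $\ep_k\le C$ and by $\pi$. The third is $C$-Lipschitz in $x$, by Lemma \ref{TAIL}. Hence, for $0<\delta\le1$,
\[
\Big|\frac{d}{dt}\int_x^{x+\delta}f^k(z,t)\,dz\Big|=\big|Q^k(x+\delta,t)-Q^k(x,t)\big|\le C .
\]
The mean of $f^k(\cdot,t)$ over $[x,x+\delta]$ differs from $f^k(x,t)$ by at most $L\delta/2$. Therefore
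\[
|f^k(x,t)-f^k(x,s)|\le L\delta+C|t-s|/\delta ,
\]
and for $t\ne s$ we choose $\delta=|t-s|^{1/2}$.
\end{proof}

\section{Global Weak Solutions}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The functions $f^k$ are uniformly bounded and $L$-Lipschitz in $x$. By Lemma \ref{TIME} they are equicontinuous on $\rr\times[0,\infty)$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a continuous function $f$. This limit satisfies $f(\cdot,0)=f_0$ and $f(\cdot,t)\in\KK$ for all $t\ge0$. It thus has the regularity, bounds and monotonicity stated in the theorem, and only \eqref{WS} remains to be checked.

Let $\phi\in C_c^\infty(\rr\times[0,\infty))$. By Lemma \ref{CONS},
\[
\iint f^k\phi_t\,dx\,dt+\int_\rr f^k(x,0)\phi(x,0)\,dx=\iint Q^k\phi_x\,dx\,dt .
\]
Fix $R\ge1$ and let $k\ge R$. Replacing $Q^k$ by $J_k[f^k]$ changes the right side by at most $\ep_k\|\phi_x\|_{L^1}$. Replacing $J_k[f^k]$ by $J_R[f^k]$ changes it by at most $C\|\phi\|_{L^1}/R$, by Lemma \ref{TAIL} and an integration by parts. Now let $k\to\infty$ along the subsequence. We have $\ep_k\to0$. Since $\arctan$ is bounded and continuous, $J_R[f^k]\to J_R[f]$ pointwise and boundedly. Dominated convergence gives
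\begin{equation}\label{LAST}
\Big|\iint f\phi_t\,dx\,dt+\int_\rr f_0(x)\phi(x,0)\,dx-\iint J_R[f]\,\phi_x\,dx\,dt\Big|\le\frac{C}{R}\|\phi\|_{L^1}.
\end{equation}
Letting $R\to\infty$ proves \eqref{WS}.
\end{proof}

\begin{rem}
The solution also keeps the limits of $f_0$ at infinity. Let $a(t)=\lim_{x\to-\infty}f(x,t)$. This function is continuous, because $f$ inherits the estimate of Lemma \ref{TIME}. Apply \eqref{LAST} to $\phi(x+z,t)$ and let $z\to+\infty$. The flux term tends to zero, since $J_R[f](x,t)\to0$ boundedly as $x\to-\infty$. Letting $R\to\infty$ then gives
\[
\iint a(t)\phi_t\,dx\,dt+a\int_\rr\phi(x,0)\,dx=0
\]
for all $\phi$, so $a(t)\equiv a$. The limit at $+\infty$ is handled in the same way.
\end{rem}

\end{document}
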